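\documentclass{svjour3}
\smartqed
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{Extreme properties of convex covers for closed curves in a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that a plane convex body containing a translate of every closed curve of length one has area greater than $0.16$. This confirms Wetzel's conjecture or, equivalently, Viterbo's inequality for the Lagrangian product of an arbitrary plane convex body and a disc. We also construct such a cover with area less than $0.1627$.
\end{abstract}

\section*{Introduction}

A classical theorem of P\'al~\cite{Pal} says that the equilateral triangle has the least area among plane convex bodies of a given minimal width. In other words, if a convex body of area $A$ contains a translate of every segment of length $L/2$, then
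\begin{equation}
\label{pal}
A\geqslant \frac{L^2}{4\sqrt3}=0.1443\ldots L^2 .
\end{equation}

A segment of length $L/2$ traversed twice is a closed curve of length $L$. In 1973 Wetzel~\cite{W} asked what happens to~(\ref{pal}) if the body has to contain a translate of \emph{every} closed curve of length $L$ (see also~\cite[\S 11.4]{BMP}). Denote by $\alpha L^2$ the infimum of the areas of such convex bodies. The best earlier estimates known to us are the following.

\begin{theorem}[Wetzel~\cite{W}; Bezdek and Connelly~\cite{BC}]
\label{old}
Up to rounding in the last digit, $0.15544\leqslant\alpha\leqslant 0.16526$.
\end{theorem}

The inequality
\begin{equation}
\label{conj}
\alpha\geqslant\frac1{2\pi}=0.15915\ldots
\end{equation}
is stated by Rudolf~\cite{R} under the name of \emph{Wetzel's conjecture}. Much of its interest comes from symplectic geometry. Viterbo~\cite{V} conjectured that the ball has the largest symplectic capacity among convex bodies of a given volume, and~(\ref{conj}) is exactly this statement for the Ekeland--Hofer--Zehnder capacity of products of plane convex bodies with a disc~\cite{R}. Haim-Kislev and Ostrover~\cite{HO} disproved Viterbo's conjecture by means of a product of two pentagons, so~(\ref{conj}) cannot follow from a theorem on all products of plane bodies.

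In this paper we prove~(\ref{conj}) and improve both bounds of Theorem~\ref{old}. The point of view resembles that in the work of Borisenko and Drach~\cite{BD} on the least area enclosed by a spherical curve of bounded curvature. They treat the support function of a curve as a phase variable and its radius of curvature as a control. The problem is then linear in the control, and this singles out curves made of circular arcs and corners. Our constraints tie together the values of the support function in three different directions, so we do not apply Pontryagin's Maximum Principle itself. Instead, we use the linearity directly, with explicit controls that switch between constant values and impulses.

\section{Preliminaries and the main result}

A \emph{convex body} is a compact convex subset of the Euclidean plane with non-empty interior. Its area is denoted by $A(K)$. Closed curves are assumed to be rectifiable and may have self-intersections.

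\begin{definition}
A convex body $K$ is an \emph{$L$-cover} if every closed plane curve of length at most $L$ has a translate contained in $K$.
\end{definition}

Our main result is the following theorem.

\begin{theorem}
\label{main}
Every $L$-cover $K$ satisfies
\begin{equation}
\label{maineq}
A(K)>0.16007\,L^2 .
\end{equation}
In particular, $\alpha>4/25>1/(2\pi)$, and Wetzel's conjecture is true.
\end{theorem}

The constant in~(\ref{maineq}) is within $1.7\%$ of the best one, as the next statement shows.

\begin{theorem}
\label{example}
There is an $L$-cover $K$, bounded by three circular arcs and twelve segments, such that $A(K)<0.1627\,L^2$.
\end{theorem}

\begin{remark}
We do not determine the exact value of $\alpha$, and we do not claim that the body of Theorem~\ref{example} is optimal.
\end{remark}

Both theorems are proved in Section~\ref{proofs}. In Section~\ref{dual} they are restated for billiard trajectories and symplectic capacities.

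\section{Proof of the main result}
\label{proofs}

By scaling we may take $L=2$ throughout this section.

Let $n(\theta)=(\cos\theta,\sin\theta)$, and let $h_K(\theta)=h_K(n(\theta))$ be the support function of a convex body $K$. In the sense of distributions it satisfies the controlled system
\begin{equation}
\label{system}
h_K''+h_K=u_K,\qquad u_K\geqslant0 .
\end{equation}
The \emph{control} $u_K$ is the length measure of $\partial K$ transferred to the circle of outward normals. It equals $\rho\,d\theta$ along a circular arc of radius $\rho$, it vanishes inside the normal cone of a corner, and a segment of length $l$ gives an \emph{impulse}, that is an atom of mass $l$. We have $A(K)=\frac12\int h_K\,du_K$, and the mixed area $\frac12\int h_K\,du_M$ is symmetric in $K$ and $M$ (see~\cite[Ch.~5]{S}). Hence
\begin{equation}
\label{mixed}
A(K)\geqslant\frac12\int h_M\,du_K=\frac12\int h_K\,du_M
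\qquad\text{for every convex body } M\subset K .
\end{equation}
Once the control $u_M$ is chosen, the right side is linear in $h_K$. Let us show that the covering property is also linear in $h_K$.

Suppose that unit vectors $n_1,n_2,n_3$ do not lie in a closed half-circle. The supporting lines of $K$ with these outward normals bound a \emph{circumscribed triangle} $\Delta$. Let $X_i$ be its vertex opposite to the side with normal $n_i$, and let $\alpha_i$ be the angle at $X_i$. Put
$$
F(\Delta)=\sum_{i=1}^3 h_K(n_i)\sin\alpha_i .
$$
Since $\sum n_i\sin\alpha_i=0$, this number does not depend on the origin. Moving the origin to $X_1$, we get
\begin{equation}
\label{altitude}
F(\Delta)=\bigl(h_K(n_1)-\langle X_1,n_1\rangle\bigr)\sin\alpha_1 ,
\end{equation}
where the first factor is the altitude of $\Delta$ from $X_1$.

The following criterion is essentially known (see~\cite{W,BC,BB}). We include a proof in the form that we need.

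\begin{proposition}
\label{criterion}
A convex body $K$ is a $2$-cover if and only if
\begin{align}
h_K(n)+h_K(-n)&\geqslant1 &&\text{for every unit vector } n, \label{W}\\
F(\Delta)&\geqslant1 &&\text{for every acute circumscribed triangle } \Delta. \label{F}
\end{align}
\end{proposition}

\begin{proof}
A $2$-cover contains a unit segment in every direction, which gives~(\ref{W}). Let $\Delta$ be acute, and let $q_i$ be the foot of the altitude from $X_i$. By~(\ref{altitude}) and the solution of Fagnano's problem, the triangle $q_1q_2q_3$ has perimeter $2F$, where $F=F(\Delta)$. Thus for some vector $z$ the three points $q_i/F+z$ lie in $K$, and
$$
F\geqslant\sum\langle q_i/F+z,n_i\rangle\sin\alpha_i=1 .
$$

Conversely, assume~(\ref{W}) and~(\ref{F}). Let $\gamma$ be a closed curve of length at most $2$, with support function $h_\gamma$. We need a point $z$ common to all the half-planes $\langle z,n\rangle\leqslant h_K(n)-h_\gamma(n)$. By Helly's theorem and Farkas' lemma it suffices to check that
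\begin{equation}
\label{farkas}
\sum\lambda_ih_\gamma(n_i)\leqslant\sum\lambda_ih_K(n_i)
\end{equation}
in two cases: for two opposite normals with $\lambda_i=1$, and for the three normals of a circumscribed triangle $\Delta$ with $\lambda_i=\sin\alpha_i$. The first case follows from~(\ref{W}), because no width of $\gamma$ exceeds $1$.

In the second case choose $q_i\in\gamma$ with $\langle q_i,n_i\rangle=h_\gamma(n_i)$, and points $p_i$ with $p_i-p_{i+1}=n_i\sin\alpha_i$ (indices are taken modulo $3$). Translate the triangle $p_1p_2p_3$ so that the smallest disc containing it is centered at the origin, and let $\rho$ be the radius of this disc. The left side of~(\ref{farkas}) equals
$$
\sum\langle q_i,p_i-p_{i+1}\rangle=\sum\langle p_i,q_i-q_{i-1}\rangle\leqslant2\rho .
$$
If $\Delta$ is acute, then $2\rho=1\leqslant F(\Delta)$. If, say, $\alpha_1\geqslant\pi/2$, then $2\rho=\sin\alpha_1\leqslant F(\Delta)$ by~(\ref{altitude}) and~(\ref{W}). Proposition~\ref{criterion} is proved.
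\qed
\end{proof}

Now let $K$ be a $2$-cover. Place the origin $O$ at the center of a largest disc $B_r\subset K$, and let $r$ be its radius. If $r\geqslant1/2$, then $A(K)\geqslant\pi/4$ and~(\ref{maineq}) holds. So we assume that $r<1/2$.

The origin lies in the convex hull of the points where $B_r$ touches $\partial K$, and by~(\ref{W}) no two of these points are opposite. Hence $K$ has a circumscribed triangle $\Delta_0$ whose inscribed disc is $B_r$. Until the end of the proof of Theorem~\ref{main}, the symbols $n_i$, $X_i$, $\alpha_i$ refer to $\Delta_0$. Put
\begin{equation}
\label{param}
t=\sqrt{1-2r},\qquad \beta=\arccos\frac r{1-r}=2\arctan t .
\end{equation}

Our comparison body is the disc with three caps used by P\'al~\cite{Pal}. The next proposition by itself gives the lower bound of Theorem~\ref{old}.

\begin{proposition}
\label{caps}
\begin{enumerate}
\item[(a)] We have $r\geqslant 2/(3\sqrt3)$, and so $t<0.48$. If $r<\sqrt2-1$, then $\Delta_0$ is acute.
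\item[(b)] There are points $Q_1,Q_2,Q_3\in K$ with $|OQ_i|=1-r$ such that the arc $I_i$ of unit vectors making an angle at most $\beta$ with $OQ_i$ lies in the shorter arc between $n_j$ and $n_k$, where $\{i,j,k\}=\{1,2,3\}$.
\item[(c)] Let $M$ be the convex hull of $B_r$ and the points $Q_i$. Its control consists of six impulses of mass $t$ at the ends of the arcs $I_i$, and of the measure $r\,d\theta$ outside these arcs. Its area is
$$
f(t)=3rt+r^2(\pi-6\arctan t),\qquad r=\frac{1-t^2}2 .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $\Delta_0$ is not acute, and let $a\leqslant b\leqslant c$ be its sides. Then $a+b\leqslant\sqrt2\,c$, and the altitude to the longest side equals $r(a+b+c)/c\leqslant(1+\sqrt2)r$. By~(\ref{W}) we get $r\geqslant\sqrt2-1>2/(3\sqrt3)$. If $\Delta_0$ is acute, then~(\ref{F}) gives $1\leqslant r\sum\sin\alpha_i\leqslant3\sqrt3\,r/2$.

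(b) By~(\ref{W}) there is a point $P_i\in K$ with $\langle P_i,-n_i\rangle\geqslant1-r>r$. The set $\Delta_0\setminus B_r$ has three components, one at each vertex. The component at $X_j$ is contained in the triangle with vertices $X_j$, $rn_i$, $rn_k$, and on this triangle $\langle\,\cdot\,,-n_i\rangle\leqslant r$. The same is true at $X_k$. Thus $P_i$ belongs to the component at $X_i$, and the direction of $OP_i$ lies between $n_j$ and $n_k$.

Take $Q_i$ on the segment $OP_i$ with $|OQ_i|=1-r$. The inequalities $\langle Q_i,n_j\rangle\leqslant r$ and $\langle Q_i,n_k\rangle\leqslant r$ mean that $OQ_i$ makes angles at least $\beta$ with $n_j$ and $n_k$. This proves (b).

(c) By (b) the arcs $I_i$ do not overlap. Therefore $\partial M$ consists of arcs of $\partial B_r$ and of six tangent segments, each of length $\sqrt{(1-r)^2-r^2}=t$. Since $h_M=r$ on the support of $u_M$, we have $A(M)=\frac r2\bigl(6t+r(2\pi-6\beta)\bigr)=f(t)$.
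\qed
\end{proof}

Denote by $n_i^+$ and $n_i^-$ the ends of $I_i$, and put
$$
s_i=\bigl(h_K(n_i^+)-r\bigr)+\bigl(h_K(n_i^-)-r\bigr).
$$
Since $h_K\geqslant r$ everywhere, both terms are non-negative, and~(\ref{mixed}) gives
\begin{equation}
\label{gain}
A(K)\geqslant f(t)+\frac t2\,(s_1+s_2+s_3).
\end{equation}

The key observation is that, when $f(t)$ is small, the body $M$ violates~(\ref{F}) at the very directions where its control has impulses. This forces each $s_i$ to be positive, independently of the positions of the other two caps.

\begin{lemma}
\label{excess}
If $t\geqslant0.43$, then for $i=1,2,3$
$$
\frac t2\,s_i\geqslant0.244\,\frac{(t^2+2t-1)^2}{1+t^2}.
$$
\end{lemma}

\begin{proof}
Since $t>\sqrt2-1$, we have $\beta>\pi/4$ and $r<\sqrt2-1$. In particular, $\Delta_0$ is acute.

Let $\psi\geqslant0$ be the angle between $OQ_i$ and $-n_i$. The vector $-n_i$ divides the shorter arc between $n_j$ and $n_k$ into parts of lengths $\alpha_k$ and $\alpha_j$. Hence Proposition~\ref{caps}(b) gives $\beta+\psi<\pi/2$, and then $\beta-\psi>2\beta-\pi/2>0$. We label the ends of $I_i$ so that $n_i^\pm$ makes the angle $\beta\pm\psi$ with $-n_i$.

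The circumscribed triangle with normals $n_i$, $n_i^+$, $n_i^-$ has angles $\pi-2\beta$, $\beta-\psi$, $\beta+\psi$, and so it is acute. As $h_K(n_i)=r$, condition~(\ref{F}) for this triangle reads
$$
r\sin2\beta+h_K(n_i^+)\sin(\beta-\psi)+h_K(n_i^-)\sin(\beta+\psi)\geqslant1 .
$$
Write $s=s_i$ and $D=1-\sin2\beta$. By~(\ref{param}) we have $\cos\beta=r(1+\cos\beta)$, whence $1-r\sin2\beta=D+2r\sin\beta$. Since $\sin(\beta-\psi)\leqslant\sin(\beta+\psi)$, we obtain
$$
s\sin(\beta+\psi)+2r\sin\beta\cos\psi\geqslant D+2r\sin\beta .
$$
The left side equals $(s+2r)\sin\beta\cos\psi+s\cos\beta\sin\psi$. The Cauchy--Schwarz inequality now eliminates $\psi$:
$$
(s+2r)^2\sin^2\beta+s^2\cos^2\beta\geqslant(D+2r\sin\beta)^2 .
$$
This is the same as
\begin{equation}
\label{quadr}
4r\sin\beta\,(D-s\sin\beta)\leqslant s^2-D^2 .
\end{equation}

We claim that $s\sin\beta\geqslant D-D^2$. This is clear if $s\sin\beta\geqslant D$. Otherwise $s^2<2D^2$, so the right side of~(\ref{quadr}) is less than $D^2$. Since $4r\sin\beta>4\cdot0.38\cdot0.7>1$, the claim follows.

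Finally,
$$
\sin\beta=\frac{2t}{1+t^2},\qquad
D=(\sin\beta-\cos\beta)^2=\frac{(t^2+2t-1)^2}{(1+t^2)^2}.
$$
In our range $D$ increases with $t$, and its value at $t=0.48$ is less than $0.024$. Thus $s\geqslant0.976\,D/\sin\beta$, which is the assertion of the lemma.
\qed
\end{proof}

It remains to estimate a function of one variable.

\begin{lemma}
\label{calc}
The function $f$ decreases on $(0,0.48]$. For $t=0.45+x$ with $-0.02\leqslant x\leqslant0.03$ it satisfies
\begin{equation}
\label{taylor}
f(t)\geqslant0.6344-0.4215\,x-0.5\,x^2 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
\begin{align*}
-f'(t)&=t(1-t^2)(\pi-6\arctan t)+\frac{6t^4}{1+t^2},\\
-f''(t)&=(1-3t^2)(\pi-6\arctan t)-\frac{6t(1-t^2)}{1+t^2}+\frac{12t^3(2+t^2)}{(1+t^2)^2}.
\end{align*}
The first expression is positive for $0<t<1/\sqrt3$. On $[0.43,0.48]$ we bound each factor of the second expression at the appropriate endpoint and find
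$$
-f''<0.36-1.61+2.11<1 .
$$
Since $f(0.45)=0.63442\ldots$ and $f'(0.45)=-0.42153\ldots$, inequality~(\ref{taylor}) follows from Taylor's formula.
\qed
\end{proof}

We can now finish the proof of Theorem~\ref{main}. If $t\leqslant0.43$, then~(\ref{gain}) and Lemma~\ref{calc} give $A(K)\geqslant f(0.43)>0.642$.

Otherwise $t=0.45+x$ with $-0.02<x<0.03$. Here $1+t^2<1.2304$ and $t^2+2t-1\geqslant0.1025+2.9x>0$. Since $3\cdot0.244/1.2304>0.594$, inequality~(\ref{gain}) and the two lemmas yield
\begin{align*}
A(K)&\geqslant0.6344-0.4215\,x-0.5\,x^2+0.594\,(0.1025+2.9\,x)^2\\
&\geqslant0.64064-0.0684\,|x|+4.49\,x^2
\geqslant0.64064-\frac{0.0684^2}{4\cdot4.49}>0.6403 .
\end{align*}
In both cases $A(K)/L^2>0.6403/4>0.16007$. Theorem~\ref{main} is proved.

\begin{proof}[of Theorem~\ref{example}]
The argument has three steps: (I) we construct the body and find its area; (II) we verify~(\ref{W}); (III) we verify~(\ref{F}).

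I. Put
$$
w=\frac1{\sin80^\circ}=1.015426\ldots,\qquad d=w-1,\qquad
R=\frac{w}{\sqrt3\cos20^\circ}=0.623881\ldots
$$
Let $V_1V_2V_3$ be an equilateral triangle with center $O$ and circumradius $R$. For each $k$ draw the circular arc of radius $w$ and angle $20^\circ$ which has center $V_k$ and is bisected by the ray $V_kO$. Let $K_0$ be the convex hull of the triangle and the three arcs. Bodies of this kind go back to Yamanouti~\cite{Y}.

The side of the triangle is $w/\cos20^\circ$, so the tangents at the ends of each arc pass through the other two vertices. Thus $\partial K_0$ consists of the three arcs and of six segments of length $w\tan20^\circ=0.3695\ldots$, and its angle at $V_k$ is $80^\circ$.

Take the point $V_k'$ on $V_kO$ with $|V_kV_k'|=d$, and consider the right angle with vertex $V_k'$ and bisector $V_k'O$. Let $K$ be the intersection of $K_0$ with these three right angles. Each of the two \emph{cutting lines} through $V_k'$ meets the two segments issuing from $V_k$, at the distances $d\sin45^\circ/\sin5^\circ$ and $d\sin45^\circ/\sin85^\circ$ from $V_k$. In particular, its intersection with $K_0$ lies within distance $0.13$ of $V_k$.

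We describe a normal by its \emph{offset} $\varphi\in[-60^\circ,60^\circ]$, the signed angle from the nearest of the three directions $V_kO$. The control of $K$ equals $w\,d\theta$ for $|\varphi|<10^\circ$, has impulses at $\varphi=\pm10^\circ$ and $\varphi=\pm15^\circ$, and vanishes elsewhere. The masses of the impulses are
$$
l_{10}=w\tan20^\circ-\frac{d\sin45^\circ}{\sin5^\circ}=0.24442\ldots,\qquad
l_{15}=\frac{d\sin40^\circ}{\sin5^\circ}=0.11377\ldots
$$
The support function is
$$
h_K=\begin{cases}
w-R\cos\varphi, & |\varphi|\leqslant10^\circ,\\
(R-d)\cos(60^\circ-|\varphi|), & 15^\circ\leqslant|\varphi|\leqslant60^\circ,
\end{cases}
$$
and it satisfies $h_K''+h_K=0$ in between. Its values at the impulses are $h_{10}=0.40102\ldots$ and $h_{15}=0.43024\ldots$ Therefore
$$
A(K)=3\left[w\left(\frac{\pi w}{18}-R\sin10^\circ\right)+h_{10}l_{10}+h_{15}l_{15}\right]=0.6507\ldots<4\cdot0.1627 .
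$$

II. Of two opposite normals, one has an offset of absolute value $\varphi\leqslant30^\circ$, and at the other one $h_K=(R-d)\cos\varphi$. For $\varphi\leqslant10^\circ$ the corresponding width is $w-d\cos\varphi\geqslant1$. For $\varphi\geqslant15^\circ$ it is
$$
\sqrt3(R-d)\cos(30^\circ-\varphi)\geqslant\sqrt3(R-d)\cos15^\circ>1.01 .
$$
On $[10^\circ,15^\circ]$ the width is a positive solution of $y''+y=0$ and hence a concave function. So~(\ref{W}) holds there too.

III. Consider $F$ on the compact set of triples of normals for which all $\alpha_i$ lie in $[0^\circ,90^\circ]$. If one of the angles is right, then $F$ is an altitude of a circumscribed triangle or a width of $K$, and $F\geqslant1$ by step II. Assume that the minimum of $F$ is less than $1$. Then it is attained at an acute triangle $\Delta$.

Fix two sides of $\Delta$ and rotate the third one. By~(\ref{altitude}) the function
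$$
m(\theta)=h_K(\theta)-\langle X_1,n(\theta)\rangle
$$
has a positive local minimum at the normal $n_1$. On an open interval where the control vanishes we have $m''=-m$, and such a minimum is impossible. Hence each normal of $\Delta$ has an offset with $|\varphi|\leqslant10^\circ$ or $|\varphi|=15^\circ$.

Suppose that $|\varphi|<10^\circ$ for $n_1$. Near this normal $m=w+\langle V_k-X_1,n(\theta)\rangle$ for some $k$. The conditions $m'=0$, $m''\geqslant0$, $m>0$ give $X_1=V_k+\sigma n_1$ with $0\leqslant\sigma<w$.

If $\sigma=0$, then the other two sides lie on the two supporting lines of $K$ through $V_k$, and $F(\Delta)=w\sin80^\circ=1$. This contradicts our assumption. If $\sigma>0$, then $X_1$ is an interior point of $K_0$. The other two sides then do not support $K_0$, so they lie on cutting lines. These lines meet inside $K_0$, and by step I they belong to the same corner. Thus $\alpha_1=90^\circ$, which is again a contradiction.

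We conclude that all three offsets $\varphi_i$ belong to $\{\pm10^\circ,\pm15^\circ\}$. Since $\Delta$ is acute, they are measured from three different directions $V_kO$. Numbering the normals counterclockwise, we have
$$
\alpha_1=60^\circ+\varphi_2-\varphi_3,\qquad
\alpha_2=60^\circ+\varphi_3-\varphi_1,\qquad
\alpha_3=60^\circ+\varphi_1-\varphi_2 .
$$
If the offsets have the same sign, then either $F(\Delta)=3h_{10}\sin60^\circ>1.04$, or $F(\Delta)\geqslant(2h_{10}+h_{15})\sin55^\circ>1.009$. Otherwise, by the symmetries of $K$, we may assume that $\varphi_1,\varphi_2>0>\varphi_3$. The two cases with $\varphi_2=-\varphi_3=15^\circ$ give a right angle. The other six are listed below, with angles in degrees.
\begin{center}
\begin{tabular}{ccl}
$(\varphi_1,\varphi_2,\varphi_3)$ & $(\alpha_1,\alpha_2,\alpha_3)$ & $F(\Delta)$\\
\hline
$(10,10,-10)$ & $(80,40,60)$ & $w\sin80^\circ=1$\\
$(10,10,-15)$ & $(85,35,60)$ & $1.002\ldots$\\
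$(10,15,-10)$ & $(85,40,55)$ & $1.004\ldots$\\
$(15,10,-10)$ & $(80,35,65)$ & $1.017\ldots$\\
$(15,10,-15)$ & $(85,30,65)$ & $1.019\ldots$\\
$(15,15,-10)$ & $(85,35,60)$ & $1.022\ldots$
\end{tabular}
\end{center}
The value in the first row is exact by~(\ref{altitude}): there $X_1$ is one of the points $V_k$, and the opposite side touches the arc centered at $V_k$.

In every case $F(\Delta)\geqslant1$, contrary to the assumption. So~(\ref{F}) holds, and $K$ is a $2$-cover by Proposition~\ref{criterion}. Theorem~\ref{example} is proved.
\qed
\end{proof}

\section{Dual results}
\label{dual}

So far we have fixed the length and minimized the area. Let us now fix a convex body $K$ and denote by $\xi(K)$ the largest $L$ for which $K$ is an $L$-cover. Equivalently, $\xi(K)$ is the least length of a closed curve that has no translate in the interior of $K$.

D.~Bezdek and K.~Bezdek~\cite{BB} showed that $\xi(K)$ is the length of the shortest closed billiard trajectory in $K$, where at a corner of $\partial K$ reflection in any supporting line is allowed. Thus Theorems~\ref{main} and~\ref{example} give the following systolic inequality.

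\begin{theorem}
\label{billiard}
The length of the shortest closed billiard trajectory in a plane convex body $K$ satisfies
$$
\xi(K)<\frac52\sqrt{A(K)} .
$$
The constant $5/2$ cannot be replaced by $2.479$.
\end{theorem}

Next, consider $\mathbb R^4=\mathbb R^2_q\times\mathbb R^2_p$ with its standard symplectic form. Let $c$ be the Ekeland--Hofer--Zehnder capacity, normalized to be $\pi$ on the unit ball. Viterbo's inequality for a convex body $\Omega\subset\mathbb R^4$ reads $c(\Omega)^2\leqslant2\operatorname{vol}(\Omega)$. For the unit disc $B$, Artstein-Avidan and Ostrover~\cite{AO} proved that
\begin{equation}
\label{capacity}
c(K\times B)=\xi(K).
\end{equation}
Both sides are monotone and homogeneous in $K$, so the equality extends from smooth strictly convex bodies to all convex bodies by approximation.

\begin{theorem}
\label{viterbo}
Let $K$ and $T$ be plane convex bodies. Suppose that $T$ is contained in an ellipse $E$ with $A(T)\geqslant\frac{25}{8\pi}A(E)$. Then
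$$
c(K\times T)^2<2\operatorname{vol}(K\times T).
$$
In particular, this holds for every $K$ if $T$ is a disc or a regular polygon with at least $36$ sides.
\end{theorem}

\begin{proof}
After a translation and a linear symplectic map of the form $(q,p)\mapsto((G^{\top})^{-1}q,Gp)$ we may assume that $E=B$. Then $A(T)\geqslant25/8$. Monotonicity of the capacity, equality~(\ref{capacity}) and Theorem~\ref{billiard} give
$$
c(K\times T)^2\leqslant\xi(K)^2<\frac{25}4A(K)\leqslant2A(K)A(T).
$$
A regular $N$-gon inscribed in $B$ with $N\geqslant36$ has area at least $18\sin10^\circ>25/8$. Theorem~\ref{viterbo} is proved.
\qed
\end{proof}

\begin{remark}
Viterbo's inequality is an equality for a ball, while the inequality of Theorem~\ref{viterbo} is strict. Hence the interior of $K\times B$ is never symplectomorphic to an open ball. On the other hand, for the body of Theorem~\ref{example} the ratio $c(K\times B)^2/(2\operatorname{vol}(K\times B))$ exceeds $0.978$.
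\end{remark}

\end{document}
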